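\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.05in]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newcommand{\sF}{{}^*\!F}
\newcommand{\T}{\mathcal T}

\title{Limits of free monoids and positive extensions of centralizers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We describe the finitely generated monoids discriminated by a free monoid $A^*$, that is, the coordinate monoids of irreducible algebraic sets over $A^*$. They are exactly the finitely generated submonoids of the monoids obtained from $A^*$ by finitely many positive extensions of centralizers. This is the counterpart for word equations of the Kharlampovich--Myasnikov embedding theorem. We also show that for every system of word equations with regular constraints one can compute finitely many solutions with nested integer exponents whose values are Zariski dense in the set of all solutions.
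\end{abstract}

\tableofcontents

\section{Introduction}

Lyndon \cite{Ly} introduced words with parametric exponents in order to write down the solutions of equations. Such words cannot describe all solutions. Hmelevskii \cite{Hm} showed that over a free monoid the equation $xyz=zvx$ has no finite parametrization, even if word parameters are allowed. Over groups, Lyndon's idea is nevertheless correct up to Zariski closure. Kharlampovich and Myasnikov proved that the coordinate group of an irreducible algebraic set over $G$ embeds into an iterated extension of centralizers of $G$, first for free groups \cite{KM98} and then for toral relatively hyperbolic groups \cite{KM12}.

Here we prove the corresponding theorem for free monoids, and we allow arbitrary regular constraints. It does not follow from the theorem for groups, because the parametric solutions provided by that theorem need not consist of positive words.

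\subsection{Algebraic sets}

Let $A$ be a finite alphabet, $A^*$ the free monoid and $F=F(A)$ the free group. A \emph{system} $\Sigma$ over $A$ consists of a finite set $\mathcal X$ of unknowns, finitely many equations $U=U'$ with $U,U'\in(A\cup\mathcal X)^*$, and a regular language for each unknown, called its \emph{constraint}. A \emph{solution} assigns to each unknown a word in its constraint so that the equations hold. We extend a solution to a homomorphism $F(A\cup\mathcal X)\to F$.

The solution sets of systems without constraints are the \emph{algebraic sets}. They generate the closed sets of the Zariski topology. Free monoids and free groups are equationally Noetherian: every set of equations in finitely many unknowns is equivalent to a finite subset \cite{AL,Gu}. The \emph{coordinate monoid} of an algebraic set is the quotient of $(A\cup\mathcal X)^*$ by all equations that hold on it.

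\subsection{Fully residually free monoids}

An \emph{$A$-monoid} is a monoid containing $A^*$. It is \emph{$A$-discriminated} by $A^*$ if each of its finite subsets is mapped injectively by some retraction onto $A^*$. The following is a case of the unification theorem of \cite{DMR}.

\begin{thm}\label{A}
For a finitely generated $A$-monoid $M$ the following are equivalent:
\begin{enumerate}
\item $M$ is $A$-discriminated by $A^*$;
\item $M$ and $A^*$ have the same universal theory with constants from $A$;
\item $M$ embeds over $A$ into an ultrapower of $A^*$;
\item $M$ is the coordinate monoid of an irreducible algebraic set over $A^*$.
\end{enumerate}
\end{thm}

We fix a non-principal ultrafilter on $\mathbb N$ and write $\sF$ for the ultrapower of $F$. A \emph{limit} word, integer or solution is a sequence of words, integers or solutions, taken modulo the ultrafilter. Operations on them are performed termwise. A limit integer is \emph{bounded} if it is represented by a constant sequence.

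\subsection{Positive extensions of centralizers}

For a group $G$ and $1\ne u\in G$ put
$$E(G,u)=G*_C(C\times\langle t\rangle),\qquad C=C_G(u).$$
Let $t_1,\dots,t_r$ be new letters, and let $u_j$ be a non-empty word in $A\cup\{t_1,\dots,t_{j-1}\}$, called the \emph{base} of $t_j$. Put $G_0=F$ and $G_j=E(G_{j-1},u_j)$, with $t_j$ as the new generator. We call the submonoid $M_r\le G_r$ generated by $A$ and $t_1,\dots,t_r$ an \emph{iterated positive extension of centralizers} of $A^*$. The group $G_r$ embeds into Lyndon's completion $F^{\mathbb Z[t]}$ \cite{MR}, and one should think of $t_j$ as an infinite positive power of $u_j$.

Integers $n_1,\dots,n_r\ge0$ define a \emph{specialization} $G_r\to F$ by $t_j\mapsto u_j^{n_j}$. It maps $M_r$ onto $A^*$. A \emph{parametric solution} of $\Sigma$ consists of such bases and of a word in $A\cup\{t_1,\dots,t_r\}$ for each unknown, such that every specialization is a solution of $\Sigma$.

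\subsection{Big powers}

We use the following standard facts (see \cite{KM98,BMR}). In $\sF$ the centralizers of non-trivial elements are abelian and malnormal. In particular, commutation is transitive on non-trivial elements. Abelian subgroups of finitely generated subgroups of $\sF$ are finitely generated.

Baumslag's lemma \cite{Ba} states that if $u\ne1$ and $g_1,\dots,g_{r-1}$ do not commute with $u$ in $F$, where $r\ge1$, then $g_0u^{n_1}g_1\cdots u^{n_r}g_r\ne1$ whenever all $|n_j|$ are large. Applied to normal forms, it gives the following.

\begin{lemma}\label{big}
{\rm(1)} Let $G\le\sF$ be countable, $1\ne u\in G$ and $k\ge1$. There is a positive limit integer $n$ such that $t\mapsto u^{kn}$ embeds $E(G,u)$ into $\sF$.

{\rm(2)} The specializations discriminate $G_r$.
\end{lemma}

\subsection{Main results and the scheme of the proof}

\begin{thm}\label{B}
A finitely generated $A$-monoid is $A$-discriminated by $A^*$ if and only if it embeds over $A$ into an iterated positive extension of centralizers of $A^*$. A finitely generated monoid is fully residually free if and only if it embeds into such an extension of $\{a,b\}^*$.
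\end{thm}

The \emph{closure} of a parametric solution $P$ is the set of tuples that satisfy every equation over the group $F$ which holds for all specializations of $P$. It is contained in the Zariski closure of these specializations over $A^*$, as far as positive tuples are concerned.

\begin{thm}\label{C}
Every system of word equations with regular constraints has finitely many parametric solutions whose closures cover the set of all solutions. They can be computed from the system.
\end{thm}

Both theorems follow from the next one, which is proved in Section~\ref{s:D}.

\begin{thm}\label{D}
Let $\varphi$ be a limit solution of a system $\Sigma$. There is a parametric solution $P$ of $\Sigma$ such that every $w\in F(A\cup\mathcal X)$ killed by all specializations of $P$ is killed by $\varphi$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{B}]
Sufficiency is Lemma \ref{big}(2). Conversely, let $M$ be a finitely generated $A$-submonoid of the ultrapower of $A^*$, and let $\Sigma$ be a finite system equivalent to the set of all its relations. The generators form a limit solution. Take $P$ from Theorem \ref{D}. The relations of $M$ hold for all specializations of $P$, so they hold in $M_r$ by Lemma \ref{big}(2). The resulting homomorphism $M\to M_r$ is injective by Theorem \ref{D}. For the second statement, embed the monoid into the ultrapower of $\{a,b\}^*$ and adjoin $a$ and $b$.
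\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Enumerate the parametric solutions $P_1,P_2,\dots$. The closure of $P_j$ is defined by a finite set $R_j$ of group equations. Suppose that for every $i$ some solution $\varphi_i$ violates each of $R_1,\dots,R_i$. Then the limit solution $(\varphi_i)$ violates every $R_j$, contrary to Theorem \ref{D}.

The enumeration is effective: equations are checked in $G_r$, and constraints in a finite monoid. One can compute $R_j$, because presentations of finitely generated subgroups of iterated extensions of centralizers are computable \cite{GW}. Finally, the existential theory of $F$ with rational constraints is decidable \cite{DGH}. So we can test, for $i=0,1,\dots$, whether every solution satisfies one of $R_1,\dots,R_i$.
\end{proof}

The proof of Theorem \ref{D} has two steps. The first, in Section~\ref{s:E}, inserts powers into a solution at a prescribed scale. It produces boundedly many insertions at that scale, although other unknowns may be far longer. The places of insertion are recorded by a new letter $\#$. A \emph{$u$-move} replaces a factor $\#v$ by $v\#$, or conversely, where $v$ is a power of $u$.

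\begin{thm}\label{E}
Let $\varphi$ be a limit solution of a system over an alphabet $B$. Let $\mu:B^*\to S$ be a homomorphism to a finite monoid, and put $k=|S|!$. Let $Z$ be an unknown such that $N=|\varphi(Z)|$ is unbounded. Then there are a non-empty factor $u$ of $\varphi(Z)$ with $|u|<N$ and, for each unknown $X$, a limit word $X^\#$ obtained from $\varphi(X)$ by inserting letters $\#$, such that:
\begin{enumerate}
\item[\rm(E1)] under $X\mapsto X^\#$ the two sides of each equation differ by boundedly many $u$-moves;
\item[\rm(E2)] for every $n\ge0$, replacing $\#$ by $u^{kn}$ in $X^\#$ gives a word with the same image in $S$ as $\varphi(X)$;
\item[\rm(E3)] the number of letters $\#$ in $X^\#$ is positive if $X=Z$, bounded if $|\varphi(X)|=O(N)$, and zero if $|\varphi(X)|=o(N)$.
\end{enumerate}
\end{thm}

For example, for $XabY=YbaX$ one can insert powers of $u=Xab$ in front of $Y$, since $Xab\#Y$ and $\#YbaX=\#XabY$ differ by one move.

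The second step is an induction. The marked words solve a new system, and the insertion makes the relevant subgroups of $\sF$ act on a tree. Injectivity on a subgroup then reduces to conditions on its vertex stabilizers, whose varieties of $\mathrm{SL}_2$-characters have smaller dimension. The argument uses neither JSJ decompositions nor shortening.

Solvability of word equations was decided by Makanin \cite{Ma}. Their solution sets have been described by finite graphs of substitutions (see \cite{CDE}) and by Sela's Makanin--Razborov diagrams \cite{Se}. Large powers in solutions of quadratic equations are studied in \cite{DNT}. To our knowledge none of these works yields a dense parametric family. The form of our statements comes from \cite{KM98,KM12}. Section \ref{s:per} uses the linear equations on exponents familiar from \cite{KP}. The rest of Section \ref{s:E} adapts Rauzy graphs and the ideas of independent generators and pruning from \cite{GLP}. We do not treat monoids with involution, so our results do not contain the theorems for groups.

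\section{Terms and tasks}\label{s:terms}

The induction adds letters to the alphabet, so we work with a system $\Sigma$ over some $B\supseteq A$ and a limit solution $\varphi$. An unknown is \emph{plain} if its constraint is contained in $A^*$. A \emph{term} is an element of the free group on $A$ and the plain unknowns. Letters may be regarded as unknowns with one-element constraints.

To \emph{extend} $(\Sigma,\varphi)$ means to add unknowns and equations and to shrink constraints, assigning values to the new unknowns so that $\varphi$ remains a limit solution. We \emph{force} a property by passing to an extension in which all solutions have it.

A term $X_1^{\pm1}\cdots X_q^{\pm1}$ is \emph{reduced} if the constraints prescribe the first and last letters of each $X_i$ and these exclude cancellation. Cyclically reduced terms are defined in the same way. An element of $\sF$ is \emph{tame} if its reduced word has boundedly many changes of sign. Values of terms are tame, and so are their factors. Every tame element is the value of a reduced term in some extension.

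\begin{lemma}\label{force}
Every term can be forced to equal a reduced term. Hence any finite set of group equations and inequations between terms which holds for $\varphi$ can be forced. So can all the relations between finitely many given terms.
\end{lemma}

\begin{proof}
Unknowns with empty value are constrained to be empty and deleted. Suppose neighbouring factors $XY^{-1}$ cancel under $\varphi$. Add the equations $X=X'R$ and $Y=Y'R$, give $R$ the longest possible value, and replace these factors by $X'Y'^{-1}$. Treat $X^{-1}Y$ likewise. Each step either deletes a factor or removes the cancellation at one junction without affecting the others, so the process stops. Now prescribe the first and last letters. The last assertion holds because $F$ is equationally Noetherian.
\end{proof}

\begin{definition}
Let $H$ be a group generated by terms $g_1,\dots,g_m$, and let $h,\alpha,\beta$ be terms. A \emph{task} of type 1 or 2 is, respectively, the set of terms
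$$(H;h)=\{hg:g\in H\},\qquad (H;\alpha,\beta)=\{[g\alpha g^{-1},\beta]:g\in H\},$$
together with these data. A limit solution $\psi$ \emph{fulfils} the task if $\psi(w)\ne1$ for every $w$ in it with $\varphi(w)\ne1$.
\end{definition}

Fix a Schottky representation $\rho:F\to\mathrm{SL}_2(\mathbb C)$. Then $|\mathrm{tr}\,\rho(g)|$ tends to infinity with the cyclically reduced length of $g$. Each solution $\psi$ gives a point $\chi_\psi=(\rho\psi(g_1),\dots,\rho\psi(g_m))$ of the character variety $\mathrm{SL}_2(\mathbb C)^m/\!/\mathrm{SL}_2(\mathbb C)$. Let $d(H)$ be the dimension of the Zariski closure of the set of these points, as $\psi$ runs over \emph{all} solutions of $\Sigma$.

The \emph{complexity} of a task is the pair $(d(H),\text{type})$, ordered lexicographically. Extending the system does not increase it.

\section{Insertion of powers}\label{s:E}

In this section we prove Theorem \ref{E}. Call a limit integer, or a limit word of that length, \emph{small} if it is $o(N)$, and \emph{large} otherwise. We regard constants as unknowns, and we add the equation $X=X$ for each unknown $X$. In the value of an equation, a \emph{cut} is an endpoint of an occurrence of an unknown in either side.

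\subsection{The periodic case}\label{s:per}

Suppose that $\varphi(Z)$ has a large factor with a small period. Then it contains a large power of a small unbordered word $u$, namely the lexicographically least conjugate of the primitive period. Occurrences of $u$ never overlap. A \emph{block} of a word is a maximal factor $u^m$ with $m\ge1$. Let $u^{m_0}$ be a large block of $\varphi(Z)$.

In the value of an equation only boundedly many blocks $u^m$ have a cut in their interior. Each of them gives, for each side, a relation
$$m=m_1+\dots+m_q+c.$$
Here the $u^{m_i}$ are blocks of the unknowns, $c$ counts the occurrences of $u$ across cuts, and $q$ and $c$ are bounded.

Let $D$ consist of $m_0$ and the exponents of the large blocks in these relations. Consider the equations $f(m)=f(m_1)+\dots+f(m_q)$ for a function $f$ vanishing outside $D$. They form a fixed finite linear system. The non-negative vector $(m/m_0)_{m\in D}$ satisfies it up to errors tending to zero. Finitely generated convex cones are closed, so there is an exact non-negative solution with $f(m_0)=1$. Hence there is one in bounded non-negative integers with $f(m_0)>0$.

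Insert $f(m)$ letters $\#$ in front of every block $u^m$ of every $\varphi(X)$. Boundedly many $u$-moves transform either side of an equation into its value marked by the same rule. This gives (E1). The exponents in $D$ are unbounded, and $s^{m+k}=s^m$ for $s\in S$ and $m\ge|S|$. This gives (E2). Finally (E3) holds because only large blocks are marked.

From now on we assume:
\begin{equation}\label{aper}
\text{no large factor of }\varphi(Z)\text{ has a small period.}
\end{equation}

\subsection{Windows}

Replace each equation $U=U'$ by $ZUZ=ZU'Z$, and let $W_1,\dots,W_r$ be the values of the equations. Choose a real $\varepsilon>0$ such that all large unknowns have length greater than $2\varepsilon N$.

For $m<2\varepsilon N$, an \emph{$m$-window} is an occurrence of a factor of length $m$ in some $W_j$. Two windows are \emph{related} if they occupy the same place in two occurrences of one large unknown. This generates an equivalence relation, and equivalent windows spell the same word. Let $c(m)$ be the number of classes.

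For $m<\varepsilon N$ let $\Gamma_m$ be the directed graph whose vertices and edges are the classes of $m$-windows and $(m+1)$-windows, an edge leading from its prefix to its suffix. Call a vertex a \emph{hub} if it contains the prefix or the suffix of an occurrence of a large unknown.

Related windows remain related when extended by one letter to the right, unless they are suffixes of the unknown. The same holds on the left. So a vertex that is not a hub has exactly one outgoing and one incoming edge, while there are boundedly many hubs, each of bounded valence. Also $\Gamma_m$ has at most $r$ components. Therefore
$$s(m)=c(m+1)-c(m)$$
takes values in a fixed finite set. \emph{Choose a large $n<\varepsilon N$ that minimizes $s$ among all large integers less than $\varepsilon N$.}

For large $m\le n$ define a graph $\Phi_m$. Its vertices are the pairs $(v,i)$, where $v$ is a vertex of $\Gamma_n$ and $0\le i\le n-m$. For each edge $v\to v'$ of $\Gamma_n$ and each $1\le i\le n-m$, it has an edge joining $(v,i)$ to $(v',i-1)$.

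\begin{lemma}\label{forest}
The graph $\Phi_m$ is a forest.
\end{lemma}

\begin{proof}
An $m$-window lying at offset $i$ in an $n$-window of class $v$ determines the vertex $(v,i)$. The component of this vertex does not depend on the chosen $n$-window. Related $m$-windows lie at equal offsets in related $n$-windows. So $\Phi_m$ has at most $c(m)$ components, and its first Betti number is at most
$$c(m)-(n-m+1)c(n)+(n-m)c(n+1)=\sum_{j=m}^{n-1}\bigl(s(n)-s(j)\bigr)\le0.\qedhere$$
\end{proof}

The graph $\Gamma_n$ is the union of boundedly many \emph{arcs}, which are directed paths between hubs with no hub in the interior. Write $\omega_v$ for the word spelled by a hub $v$. If an arc from $v$ to $v'$ has length $\ell<n$, then the suffix of $\omega_v$ of length $n-\ell$ is a prefix of $\omega_{v'}$. We call this the \emph{overlap} of the arc. A \emph{hub window} is an $n$-window whose class is a hub. Let $v_0$ be the class of the prefix of $Z$.

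\subsection{The limiting system of translations}

Take a copy $I_v$ of $[0,1]$ for each hub $v$. The position after the $i$th letter of $\omega_v$ has \emph{shadow} $\lim i/n\in I_v$. Each arc from $v$ to $v'$ with $l=\lim\ell/n<1$ gives a translation from $[l,1]\subseteq I_v$ to $[0,1-l]\subseteq I_{v'}$. These finitely many translations and their inverses are the \emph{generators}. A \emph{leaf} is an orbit, made into a graph with an edge $(x,\sigma x)$ for each of the translations $\sigma$ and each point $x$ of its domain.

Call a hub \emph{aperiodic} if $\omega_v$ has no small period. Distinct windows of one aperiodic hub are a large distance apart. So only boundedly many windows of aperiodic hubs contain a given cut. The shadows of the cuts in these windows will be called \emph{special} points, as will the endpoints of the $I_v$ and of the domains of the generators. We shall enlarge this finite set finitely many times. A leaf without special points, and each of its points, is \emph{generic}. Only countably many points are not generic.

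\begin{lemma}\label{trees}
A generic leaf that meets $I_{v_0}$ is a tree, and meets $I_v$ only for aperiodic $v$.
\end{lemma}

\begin{proof}
A path in a generic leaf is defined on a neighbourhood of its origin. So near each point of the leaf we read a large factor of $\omega_{v_0}$, and (\ref{aper}) gives the second assertion.

Suppose there is a non-trivial closed path without backtracking based in $I_{v_0}$. For some large $m$ it lifts to a path without backtracking in $\Phi_m$ from $(v_0,i)$ to $(v_0,i+d)$, where $d$ is small. By Lemma \ref{forest} we have $d\ne0$. Then a factor of $\omega_{v_0}$ of length $m$ has period $|d|$, contrary to (\ref{aper}).
\end{proof}

Thus a finite subtree of such a leaf can be \emph{lifted}: its points are the shadows of positions which correspond exactly under the overlaps. One and the same large word precedes all these positions, and one follows them.

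\begin{prop}\label{hubs}
There are a non-empty factor $u$ of $\omega_{v_0}$, a word $p$ with $\mu(pu^k)=\mu(p)$, and an insertion of boundedly many letters $\#$ into the words $\omega_v$, with the following properties.
\begin{enumerate}
\item Only aperiodic hubs are marked, and $v_0$ is marked. Each $\#$ has a generic shadow, and its position is preceded by $p$ in $\omega_v$.
\item The two marked copies of each overlap coincide, with at most one exception. In that case they differ by one move $\#u\leftrightarrow u\#$. The two copies of $u$ involved lie in aperiodic hubs, and their shadows contain no special point.
\end{enumerate}
\end{prop}

\begin{proof}
Suppose first that some generic leaf meeting $I_{v_0}$ is finite, and lift it. By the pigeonhole principle, the large word following the lifted positions has prefixes $p$ and $pu$ of bounded length with $u$ non-empty and $\mu(pu)=\mu(p)$. Insert $\#$ after each of these copies of $p$.

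Otherwise we use Imanishi's theorem \cite[Theorem 3.1]{GLP}. Restrict the generators to the interiors of their domains. The theorem says that the complement of a finite set of points splits into finitely many open invariant sets, in each of which either all orbits are finite or all orbits are dense. One set $M$ of the second kind meets $I_{v_0}$. Its generic leaves are infinite trees.

\medskip\noindent\emph{Step 1. For each open interval $J\subseteq M$, finitely many points divide $M$ into open intervals, each of which is mapped into $J$ by a composition of generators. In particular, every point of $M$ is at uniformly bounded distance from $J$ in its leaf.}

Consider a one-sided germ of $M$ at a point of its closure. If the orbit of this germ were finite, nearby points of $M$ would have finite orbits. So the orbit is infinite and contains a germ based at a point of $M$. By density, some neighbourhood of that point is mapped into $J$. Now use compactness.

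\medskip\noindent\emph{Step 2. Cells.}
Among the large factors of $\omega_{v_0}$ with shadow in $M$, choose one whose image in $S$ generates a maximal two-sided ideal. Let $J$ be the interior of its shadow. The images of all large factors with shadow in $J$ generate this same ideal.

Declare special the endpoints of the intervals given by Step 1 for $J$. Let $R$ bound the distance from $J$ in the leaves of $M$. A \emph{cell} will be a component of what remains of $M$ after removing the special points and their images under the generators. Thus a cell lies inside or outside the domain of each generator, and neither it nor its image contains a special point.

Only finitely many translations arise from paths of a given length. So, adding special points, we may assume that distinct points of one leaf in the same cell are at distance more than $2R+6$ in the leaf.

\medskip\noindent\emph{Step 3. There are a generic leaf in $M$, a finitely supported function $Y\ge0$ on it with integer values, a generator $\sigma$, and points $a\ne a'$ of the leaf in one cell of the domain of $\sigma$, such that:
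\begin{enumerate}
\item[\rm(i)] $Y(a)-Y(\sigma a)=1$ and $Y(a')-Y(\sigma a')=-1$;
\item[\rm(ii)] $Y$ has equal values at the ends of every other edge;
\item[\rm(iii)] $Y$ vanishes at the points of the cell strictly between $a$ and $a'$;
\item[\rm(iv)] $Y>0$ on the part of the leaf between the two exceptional edges.
\end{enumerate}}

A \emph{branch} is a finite component of a generic leaf in $M$ with one edge removed. Its \emph{root} is its endpoint of that edge.

\emph{Case 1: there are arbitrarily large branches.} Valences are bounded, so some path descending from a root visits a cell twice. Passing to a smaller branch, we get a branch $T$ whose root $a$ shares its cell with another point of $T$. Let $(a,\sigma a)$ be the removed edge. Choose $a'\in T$ in this cell, $a'\ne a$, with no point of $T$ strictly between $a$ and $a'$. The edge $(a',\sigma a')$ lies in $T$ and cuts off a branch $T'\subset T$ not containing $a$. Put
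$$Y=\mathbf 1_T-\mathbf 1_{T'}\ \text{ if }a'\in T',\qquad Y=\mathbf 1_T+\mathbf 1_{T'}\ \text{ if }\sigma a'\in T'.$$
In both cases (i)--(iv) hold.

\emph{Case 2: the branches have bounded size.} The edges that do not cut off a branch form a subtree without vertices of valence one. We call it the \emph{core}. The whole leaf lies within a bounded distance of it. Whether an edge is in the core is determined by a ball of fixed radius around it. Adding special points, we may assume that for each generator $\sigma$ and each cell, the generic edges $(x,\sigma x)$ with $x$ in that cell are all in the core or all outside it.

Suppose a core had a vertex of valence at least three. Then so would all generic points of some interval. By Step 1 such vertices would occur within a bounded distance of every point, and the leaf would grow exponentially. But leaves grow polynomially, because translations commute. So each core is a line.

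Fix a cell $J'$ and a generator $\sigma$ giving core edges. By Step 1 the edges $(x,\sigma x)$ with $x\in J'$ occur along a core line with bounded gaps. List them in order as $(x_i,\sigma x_i)$, and give each a sign according to the direction in which the line crosses it. The differences $x_{i+1}-x_i$ take finitely many values, all non-zero. Hence the bounded sequence $(x_i)$ is not monotone.

If two consecutive edges have equal signs, select them. Otherwise the signs alternate, and we select the edges at $x_i$ and $x_{i+2}$ for some $i$ such that $x_{i+1}$ is not between these points. Let $Y$ be the indicator function of the finite part of the leaf between the selected edges. The signs agree, so this part contains exactly one of the two selected points of $J'$. Call it $a$, and call the other $a'$. Any further point of $J'$ in the support is $x_{i+1}$, so (i)--(iv) hold.

\medskip\noindent\emph{Step 4. The marking.}
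By (iv) and Step 2, the support of $Y$ contains a ball of radius $R$, so it meets $J\subseteq I_{v_0}$. Lift a finite subtree containing the support and the exceptional edges. Insert $Y(x)$ letters $\#$ at the lift of each $x$. Let $u$ be the word between the lifts of $a$ and $a'$. By (ii) and (iii), $Y$ also vanishes strictly between $\sigma a$ and $\sigma a'$. So (i) and (ii) give property 2. The cell is mapped into $J$, so $u$ is a factor of $\omega_{v_0}$.

Choose a large word $p$ preceding all the lifted positions, so short that the shadow of $pu$ stays in the cell. Both ends of $u$ are preceded by $p$, so $pu=u'p$ for some $u'$. Put $x=\mu(p)$ and $s=\mu(u)$. By the choice of $J$, the elements $x$ and $xs$ generate the same ideal. In a finite monoid this implies $xsz=x$ for some $z\in S$. Hence right multiplication by $s$ is injective on $Sx$. It preserves $Sx$, because $xs=\mu(u')x$. So it permutes $Sx$, and $xs^k=x$.
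\end{proof}

\subsection{Marking the unknowns}

Mark each $W_j$ by the following rule. A position receives the letters $\#$ that it has in the leftmost hub window containing it in its interior. It receives none if there is no such window. Define $X^\#$ for a large unknown $X$ by the same rule, using only the hub windows inside an occurrence of $X$. This does not depend on the occurrence. Leave the small unknowns unmarked.

Each aperiodic hub occurs boundedly often in a word of length $O(N)$, and $Z^\#$ begins with the marked word $\omega_{v_0}$. This proves (E3). Each marked position of $\varphi(X)$ is preceded by $p$ in $\varphi(X)$. Inserting the powers $u^{kn}$ from right to left proves (E2).

No $\#$ in $W_j$ is at a small distance from a cut, because its shadow would then be special. Thus small occurrences are unmarked in $W_j$. To prove (E1), it remains to show that the marking induced by $W_j$ on an occurrence of a large $X$ differs from $X^\#$ by boundedly many moves.

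The first and last $n$-windows of the occurrence are hub windows. So the two markings agree beyond the first $n$ letters. Let the occurrence start at the cut $q$, and let $w_1,\dots,w_b$ be the hub windows starting in $(q-n,q]$, from left to right. Mark $[q,q+n]$ by our rule using only $w_i,\dots,w_b$. For $i=1$ this gives the induced marking, and for $i=b$ that of $X^\#$.

In passing from $i$ to $i+1$ we replace one marked copy of an overlap by the other, to the right of $q$. By Proposition \ref{hubs} this changes nothing unless the arc is the exceptional one, which happens boundedly often. In that case the copy of $u$ does not contain $q$, since the shadow of $q$ is special. So the change is at most one move. Theorem \ref{E} is proved. \qed

\section{Construction of parametric solutions}\label{s:D}

Call a limit solution \emph{parametric} if it is a sequence of specializations of one parametric solution. Theorem \ref{D} is the following proposition for the single task $(F(A\cup\mathcal X);1)$.

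\begin{prop}\label{tasks}
For every system $\Sigma$, limit solution $\varphi$ and finite list of tasks, some parametric limit solution of $\Sigma$ fulfils all the tasks.
\end{prop}

We use induction on the multiset of complexities of the tasks. This is legitimate because the operation of replacing one complexity by finitely many smaller ones cannot be repeated forever. We may extend $(\Sigma,\varphi)$ at any time.

\subsection{Normalization}

Consider a task with group $H=\langle g_1,\dots,g_m\rangle$. Let $L_H$ be the greatest cyclically reduced length of the elements $\varphi(g_i)$ and $\varphi(g_ig_j)$. In the Cayley tree, the $L_H$-neighbourhoods of the axes of the non-trivial $\varphi(g_i)$ meet pairwise, so they have a common vertex. The common vertex nearest to $1$ is a prefix of some $\varphi(g_i)$, so it is tame. Conjugate the data of the task by a term with this value. This gives an equivalent task with $|\varphi(g_i)|\le3L_H$ for all $i$.

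A task of type 2 with $\varphi(\alpha)=1$ or $\varphi(\beta)=1$ is vacuous and can be dropped. Otherwise, introduce a term whose value is the primitive root of $\varphi(\alpha)$. Force it and $\alpha$ to be non-trivial and to commute. Replacing $\alpha$ by this term gives an equivalent task. Do the same for $\beta$.

By Lemma \ref{force} we may now assume that all data of all tasks are reduced terms. We write each $\alpha$ and $\beta$ as a reduced product $pap^{-1}$ with $a$ cyclically reduced. If $L_H>0$, we also force some $g_i$ or $g_ig_j$ to be conjugate to a cyclically reduced term $c_H$ with $|\varphi(c_H)|=L_H$. The unknowns occurring in these terms are the \emph{pieces}.

Let $N$ be the greatest length of the value of a datum of a task. If $N$ is bounded, or there are no tasks, force all data to equal their constant values. Then any single solution fulfils all tasks.

So let $N$ be unbounded, and let $\tau$ be a task at which it is attained. From now on $H$ denotes the group of $\tau$. All pieces have length $O(N)$. Choose a piece $Z$ whose length is not $o(N)$, as follows.
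\begin{itemize}
\item If $L_H\ne o(N)$, take it in $c_H$.
\item If $L_H=o(N)$, take it in $h$, $\alpha$ or $\beta$. For type 2 we may assume, by symmetry, that it is in $\alpha$.
\end{itemize}

\subsection{The marked system}

Apply Theorem \ref{E} to $Z$ and to a homomorphism $\mu$ recognizing all constraints. Put $s=\mu(u)$. We record the result as a system $\Sigma^\#$ over $B\cup\{\#\}$ with a limit solution $\varphi^\#$.

The system has the unknowns $X^\#$ and a plain unknown $u$, constrained to be non-empty with image $s$. Each of the boundedly many moves in (E1) is written as a passage between $P\#vQ$ and $Pv\#Q$. Here $P,Q,v$ are new unknowns, $v$ is plain, and we add the equation $uv=vu$. We constrain $X^\#$ to have image $\mu(\varphi(X))$ under each of the finitely many extensions of $\mu$ with $\#\mapsto s^{kn}$, $n\ge0$. For each piece $X$ we add, using (E3), an equation
$$X^\#=X_0\#X_1\cdots\#X_q$$
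with plain unknowns $X_i$.

If $\psi$ is any solution of $\Sigma^\#$ and $n\ge0$, then substituting $\psi(u)^{kn}$ for $\#$ gives a solution $\psi[n]$ of $\Sigma$.

A parametric solution of $\Sigma^\#$ gives one of $\Sigma$ in this way. Indeed, the word assigned to the plain unknown $u$ involves $\#$ neither directly nor through a base. We list first the parameters that do not involve $\#$. Next comes $\#$ itself, as a new parameter whose base is the $k$th power of that word, and then the remaining parameters.

Let $G\le\sF$ be generated by $A$ and the values of $u$ and of all $X_i$ under $\varphi^\#$. Force all relations between these generators. Put $E=E(G,u)$ and $C=C_G(u)$. Every limit solution $\psi$ of $\Sigma^\#$ induces a homomorphism
$$\theta:E\to E'=E(G',\psi(u)),\qquad t\mapsto t,$$
where $G'$ is generated by $A$ and the values under $\psi$ of all plain unknowns. By Lemma \ref{big}, both $E$ and $E'$ embed into $\sF$.

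For a term $w$ in the pieces, define $\tilde w\in E$ by $X\mapsto X_0tX_1\cdots tX_q$. Define a term $w^0$ of $\Sigma^\#$ by $X\mapsto X_0X_1\cdots X_q$. We have $\psi(w^0)=\psi[0](w)$ and $\varphi^\#(w^0)=\varphi(w)$. So $w\mapsto w^0$ transfers each task to $\Sigma^\#$ without increasing its complexity.

\begin{lemma}\label{step}
In some extension of $(\Sigma^\#,\varphi^\#)$ there are finitely many tasks, each of smaller complexity than $\tau$, with the following property. If $\psi$ fulfils them, then $\theta(\tilde w)\ne1$ for every $w\in\tau$ with $\varphi(w)\ne1$.
\end{lemma}

This lemma completes the induction. Replace $\tau$ by the new tasks, and transfer the other tasks. By induction some parametric limit solution $\psi$ fulfils them all. Then $\theta(\tilde w)\ne1$ for every $w$ in an original task with $\varphi(w)\ne1$. For $\tau$ this is the lemma. For the other tasks it holds because $t\mapsto1$ sends $\theta(\tilde w)$ to $\psi(w^0)$. Choose $n$ by Lemma \ref{big}(1) for $E'$. Then the parametric limit solution $\psi[n]$ fulfils all the original tasks.

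It remains to prove Lemma \ref{step}.

\subsection{The case $L_H=o(N)$}

By (E3) the generators of $H$ are unmarked, so $\tilde g\in G$ for $g\in H$.

Let $\tau=(H;h)$. If $\theta(\tilde h\tilde g)=1$, then $\psi[0](h)=\psi[1](h)$. But $h$ is a reduced term containing $Z$, so these words have different lengths. No new task is needed.

Let $\tau=(H;\alpha,\beta)$ with $\alpha=pap^{-1}$. We claim that $\varphi^\#[n](\alpha)$ does not commute with $\varphi(\alpha)$ if the limit integer $n$ is large enough. Otherwise it is a power of $\varphi(\alpha)$, which is not a proper power. Then the value of $p$ is unchanged, so $Z$ occurs in $a$, and a power of $\varphi(a)$ contains $u^{\pm kn}$. The theorem of Fine and Wilf gives $|\varphi(a)|\le|u|$. This contradicts $|u|<|\varphi(Z)|$.

Add a plain unknown $v$ with value $u^{kn}$, and the equation $uv=vu$. Let $\alpha',\beta'$ be the terms obtained by substituting $v$ for $t$ in $\tilde\alpha,\tilde\beta$. We now omit the superscript $0$. Force $[\alpha,\alpha']\ne1$ and $\beta,\beta'\ne1$. If $\theta([\tilde g\tilde\alpha\tilde g^{-1},\tilde\beta])=1$, then the substitutions $t\mapsto1$ and $t\mapsto\psi(v)$ show that
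\begin{equation}\label{two}
[g\alpha g^{-1},\beta]=[g\alpha'g^{-1},\beta']=1\quad\text{under }\psi.
\end{equation}
If $\beta$ and $\beta'$ commute under $\varphi^\#$, force this. Then (\ref{two}) is impossible, by transitivity of commutation.

Otherwise, write $\gamma^\pm$ for the attracting and repelling ends of an element $\gamma$ in the Cayley tree. Under $\varphi^\#$, let $x$ be the median of $\alpha^-,\alpha^+,\alpha'^+$, and let $y_\pm$ be the median of $\beta^-,\beta^+,\beta'^\pm$. These elements are tame, because the axes of non-commuting elements overlap in less than the sum of their translation lengths. Represent them by terms.

The vertex $x$ is the stated median exactly when the reduced forms of $x^{-1}\alpha^{-1}x$, $x^{-1}\alpha x$ and $x^{-1}\alpha'x$ begin with three different letters. We can force this by Lemma \ref{force}, and likewise for $y_\pm$. Now (\ref{two}) implies $\psi(gx)=\psi(y)$ for some $y\in\{y_+,y_-\}$.

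Take the two tasks $(H;xy_\pm^{-1})$. They have smaller complexity, being of type 1. If $\psi$ fulfils them, then (\ref{two}) implies that $g=yx^{-1}$ under both $\psi$ and $\varphi^\#$. So it suffices to force the two terms $[y_\pm x^{-1}\alpha xy_\pm^{-1},\beta]$ to be non-trivial whenever they are non-trivial under $\varphi^\#$.

\subsection{The case $L_H\ne o(N)$}

Let $\T$ and $\T'$ be the Bass--Serre trees of the amalgams $E$ and $E'$. We write $\theta$ also for the induced map $\T\to\T'$. Call the cosets of $G$ \emph{main} vertices, and the others \emph{abelian} vertices. By malnormality, a path of three edges in either tree has trivial pointwise stabilizer.

The map $\theta$ never folds two edges at an abelian vertex, since these are indexed by powers of $t$. It folds the edges $\gamma gC$ and $\gamma g'C$ at the main vertex $\gamma G$ exactly when
\begin{equation}\label{fold}
\psi([gug^{-1},g'ug'^{-1}])=1 .
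\end{equation}

Let $\tilde H\le E$ be the image of $H$. It acts cocompactly on a subtree containing any given finite set of vertices. Its edge stabilizers are abelian, hence finitely generated. So its vertex stabilizers are finitely generated. For a main vertex $x=\gamma G$ put $H_x=\gamma^{-1}\mathrm{Stab}_{\tilde H}(x)\gamma\le G$, and represent its generators by terms of $\Sigma^\#$.

\medskip\noindent\emph{The dimension drops: $d(H_x)<d(H)$.}
The generators of $H_x$ have the form $\gamma^{-1}w_j(\tilde g_1,\dots,\tilde g_m)\gamma$. The words $w_j$ define a morphism $\pi$ of character varieties. Let $\psi$ be any solution of $\Sigma^\#$. For each $n$ it extends to a homomorphism $E\to F$ by $t\mapsto\psi(u)^{kn}$. So $\pi$ maps all the characters $\chi_{\psi[n]}$ of $H$ to the character of $H_x$ given by $\psi$.

The term $c_H$ is cyclically reduced and contains $Z$. Hence its trace under $\rho\psi[n]$ is unbounded in $n$, and there are infinitely many different $\chi_{\psi[n]}$. Restrict $\pi$ to the variety that defines $d(H)$. We have shown that its fibre over the character of $H_x$ given by any solution has positive dimension. Thus $d(H_x)\le d(H)-1$.

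Consequently we may use any finite set of tasks with groups $H_x$.

\medskip\noindent\emph{Embedding a subtree.}
Let $\T_0$ be an $\tilde H$-invariant subtree with finite quotient. Take a representative $x=\gamma G$ of each orbit of its main vertices. Take representatives $\gamma g_jC$, $g_j\in G$, of the finitely many orbits of edges of $\T_0$ at $x$ under the stabilizer. Put $\delta_j=g_jug_j^{-1}$. By (\ref{fold}), if $\psi$ fulfils all the tasks $(H_x;\delta_i,\delta_j)$, then $\theta$ is injective on $\T_0$. We include these tasks for the subtree $\T_0$ chosen below.

\medskip\noindent\emph{Type 1.}
Let $\T_0$ contain $x=G$ and $\tilde h^{-1}x$. If $g\in\tilde H$ and $\theta(\tilde hg)=1$, then $gx=\tilde h^{-1}x$, so $\tilde hg\in G$. If no $g\in\tilde H$ has this last property, we are done. Otherwise the elements that have it form a coset $g_0H_x$, and we add the task $(H_x;\tilde hg_0)$.

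\medskip\noindent\emph{Type 2.}
We arrange that, for $g\in\tilde H$, the elements $g\tilde\alpha g^{-1}$ and $\tilde\beta$ commute in $E$ whenever their images commute in $E'$. This suffices, since $t\mapsto1$ maps $\tilde w$ to $\varphi(w)$.

The elements $\theta(\tilde\alpha)$ and $\theta(\tilde\beta)$ are non-trivial, because $\alpha$ and $\beta$ are non-empty reduced terms. If $\tilde\alpha$ fixes an abelian vertex, replace it by the conjugate of $t$ that fixes this vertex. By transitivity of commutation, this changes the question neither in $E$ nor in $E'$. Do the same for $\tilde\beta$. Now each of the two elements is hyperbolic or fixes exactly one vertex.

If one of them is hyperbolic, its axis has finitely many pairs of adjacent edges up to translation. By (\ref{fold}) we can force that none of them is folded. Then $\theta$ maps the axis isomorphically onto the axis of the image. There are three possibilities.

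\emph{(a) Exactly one element is hyperbolic.} The images cannot commute. An elliptic element commuting with a hyperbolic one fixes its axis pointwise, and so is trivial.

\emph{(b) Both are elliptic.} Let $x$ and $y$ be their fixed vertices, and let $\T_0$ contain both. Conjugating $\tilde\alpha$ by an element of $\tilde H$, we may assume that $x=y$ or that $x$ and $y$ lie in different orbits. We take them among the orbit representatives.

If $x=\gamma G$ is a main vertex, add the tasks $(H_x;\delta_j,\gamma^{-1}\tilde\alpha\gamma)$. They ensure that $\theta(x)$ is the only vertex of $\theta(\T_0)$ fixed by $\theta(\tilde\alpha)$. For a conjugate of $t$ this is automatic. Do the same for $\tilde\beta$.

Suppose the images of $g\tilde\alpha g^{-1}$ and $\tilde\beta$ commute. Their fixed subtrees meet, and both meet $\theta(\T_0)$. So they meet inside $\theta(\T_0)$, which gives $gx=y$. Thus $x=y$ and $g$ fixes $x$. If $x$ is abelian, the elements commute in $E$. If $x$ is a main vertex, the additional task $(H_x;\gamma^{-1}\tilde\alpha\gamma,\gamma^{-1}\tilde\beta\gamma)$ gives the same conclusion.

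\emph{(c) Both are hyperbolic.} Let $\Lambda$ and $\Lambda'$ be their axes. If $g\Lambda\cap\Lambda'$ contains a ray, then the commutator fixes a ray and is trivial. We discard these $g$.

Start with a subtree $\T_0$ that meets both axes. If $g\Lambda$ and $\Lambda'$ are disjoint, the bridge between them lies in $\T_0$. Otherwise their intersection is a finite segment that meets $\T_0$. Any part of it outside $\T_0$ is a common initial segment of $g\lambda$ and $\lambda'$, where $\lambda$ and $\lambda'$ are rays along which $\Lambda$ and $\Lambda'$ leave $\T_0$.

There are at most four pairs $(\lambda,\lambda')$. For each pair, at most one $g$ gives a common initial segment of three or more edges. So all these intersections lie within a fixed distance of $\T_0$. Enlarge $\T_0$ by the orbits of sufficiently long initial segments of the rays.

Now every pair of adjacent edges in the convex hull of $g\Lambda\cup\Lambda'$ lies in $\T_0$, in $g\Lambda$ or in $\Lambda'$. So $\theta$ is injective on this hull. The images of the two elements then have different axes, and they do not commute.

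This proves Lemma \ref{step}, and with it Proposition \ref{tasks} and Theorem \ref{D}. \qed

\end{document}
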